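\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\newenvironment{xcase}[2]{\smallskip\par\noindent\emph{Case #1:} \emph{#2}.}{\par\smallskip}

\begin{document}
\title{Subgraphs of large girth in Kneser and Schrijver graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By theorems of Lov\'asz and Schrijver, the Kneser graph $KG(2k+d,k)$
  and its subgraph $SG(2k+d,k)$ have chromatic number $d+2$. The
  topological bound behind these theorems is useless for graphs without
  $4$-cycles. We prove that, nevertheless, all short cycles can be
  removed from the Kneser graph at the cost of at most one colour: for
  any $d$ and $g$ and all large $k$, it has a $(d+1)$-chromatic subgraph
  of girth greater than $g$. For the Schrijver graph we show that the
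  cost is exactly two colours when $d\geq 3$ and $g\geq 8d$. We also
  obtain a linear bound in the Erd\H os--Hajnal girth problem for all
  Kneser and Schrijver graphs with $k\geq 8g$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\geq 1$ and $n\geq 2k$; throughout the paper, $d$ stands for
$n-2k$. The vertices of the \emph{Kneser graph} $KG(n,k)$ are the
$k$-subsets of $[n]=\{1,\dots,n\}$, and adjacency means disjointness.
Regard $[n]$ as the vertex set of the cycle $C_n$, and call its
independent sets \emph{stable}. The stable $k$-sets induce the
\emph{Schrijver graph} $SG(n,k)$. Lov\'asz~\cite{L78} proved that
$\chi(KG(n,k))=d+2$, and Schrijver~\cite{S78} that $SG(n,k)$ is a
vertex-critical graph of the same chromatic number. Kaiser and
Stehl\'ik went further and described an edge-critical
$(d+2)$-chromatic subgraph $XG(n,k)$ of $SG(n,k)$, first for
$k=2$~\cite{KS20} and then for all $k$~\cite{KS22}.

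These subgraphs keep the topological reason for their chromatic number,
and with it their $4$-cycles: for a graph with no $4$-cycle, the bound
of Lov\'asz is at most $3$ (see~\cite{M03}). How much of the chromatic
number can be kept if all short cycles are to be destroyed? For
$g\geq 3$, let $\chi_g(G)$ be the largest chromatic number of a subgraph
of $G$ of girth greater than $g$. Erd\H os and Hajnal conjectured that,
for fixed $g$, it tends to infinity with $\chi(G)$. This was recently
disproved (see~\cite{NW26}). Mohar and Wu~\cite{MW23} had proved the
conjecture for Kneser graphs, with a bound on $\chi_g$ that is sublinear
in $\chi$.

We show that for large $k$, almost nothing is lost. Our main result
determines $\chi_g$ of the Kneser graph to within one.

\begin{theorem}\label{thm:kneser}
  For all $d\geq 1$ and $g\geq 3$, and all sufficiently large $k$,
  \[
    \chi_g(KG(2k+d,k))\geq d+1.
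  \]
\end{theorem}

We have not been able to decide whether the last colour can always be
saved as well. For Schrijver graphs we obtain the exact value. It shows
that Theorem~\ref{thm:kneser}, unlike the theorem of Lov\'asz, does not
survive the restriction to stable sets.

\begin{theorem}\label{thm:schrijver}
  If $d\geq 3$, $g\geq 8d$ and $k\geq 2^{12gd}$, then
  \[
    \chi_g(SG(2k+d,k))=d.
  \]
\end{theorem}

Thus, for $d\geq3$ and large $k$, the edge-critical subgraphs of large
girth reach chromatic number $d+1$ in the Kneser graph, but only $d$ in
the Schrijver graph. The next theorem places no restriction on $n$. It
applies a fortiori to Kneser graphs.

\begin{theorem}\label{thm:linear}
  For every $g\geq 3$ and $\varepsilon>0$ there are $C=C(g,\varepsilon)$
  and $c=c(g)>0$ such that the following hold whenever $k\geq 8g$ and
  $n\geq 2k$:
  \begin{itemize}
  \item[(i)] if $n\leq (2+1/C)k$ or $n\geq Ck$, then
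    $\chi_g(SG(n,k))\geq(1-\varepsilon)d$;
  \item[(ii)] in all cases, $\chi_g(SG(n,k))\geq c(d+2)$.
  \end{itemize}
\end{theorem}

Part (i) cannot be extended to any fixed ratio $n/k>2$, as the following
counting argument shows.

\begin{proposition}\label{p:ratio}
  For every $\alpha>2$ there are $g$ and $\varepsilon>0$ such that, if
  $k\to\infty$ and $n/k\to\alpha$, then eventually
  $\chi_g(SG(n,k))\leq(1-\varepsilon)d$. For $\alpha>3$, the same is true
  of $KG(n,k)$.
\end{proposition}
\begin{proof}
  Let $N$ be the order of the graph in question. It equals
  $\frac{n}{n-k}\binom{n-k}{k}$ for $SG(n,k)$ and $\binom nk$ for
  $KG(n,k)$. We have
  \[
    \frac{\binom n{2k}}{\binom{n-k}{k}}=\prod_{i=1}^{d}\frac{2k+i}{k+i}
    \geq\Bigl(\frac n{n-k}\Bigr)^{d}
    \quad\text{and}\quad
    \frac{\binom n{2k}}{\binom nk}=\prod_{i=1}^{k}\frac{d+i}{k+i}
    \geq\Bigl(\frac{n-k}{2k}\Bigr)^{k},
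  \]
  the latter for $n\geq 3k$. In either case, $N\leq e^{-3\beta k}\binom n{2k}$
  for some $\beta=\beta(\alpha)>0$ and all large $k$. Since $N\leq 2^n$, we
  can fix an integer $h$ and a number $0<\gamma<\alpha-2$ such that, for
  $w=\lfloor\gamma k\rfloor$ and large $k$, both $N^{1/h}$ and
  $\binom{2k+w}{2k}$ are at most $e^{\beta k}$.

  By the Moore bound, a subgraph $G$ of girth greater than $2h$ has at
  most $2N^{1+1/h}$ edges. If $W$ is a random $(2k+w)$-subset of $[n]$,
  the expected number of edges $AB$ of $G$ with $A\cup B\subseteq W$ is
  at most
  \[
    2N^{1+1/h}\binom{2k+w}{2k}\Big/\binom n{2k}\leq 2e^{-\beta k}<1.
  \]
  Take $W$ with no such edge. Give one colour to all subsets of $W$, and
  colour any other vertex by its least element outside $W$. This shows
  that $\chi(G)\leq d-w+1$.
\end{proof}

Our lower bounds use the strategy of Bollob\'as and Sauer~\cite{BS76}
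and of Mohar and Wu~\cite{MW23}: complete bipartite subgraphs are
replaced by sparse random ones, and a colouring is analysed through its
most frequent colours. Applied to the $k$-subsets of pairs of disjoint
$(k+1)$-sets, this strategy loses two colours. To carry it out we need a
graph of bounded degree on the $(k+1)$-sets, and $XG(n,k+1)$ turns out
to be one. The further colour in Theorem~\ref{thm:kneser} is gained by
finding, topologically, a place where the colouring is rigid, and
attaching a tree that is incompatible with this rigidity.

\section{Preliminaries}

Arithmetic on $[n]$ is modulo $n$, and $[b,c]$ denotes the cyclic
interval $\{b,b+1,\dots,c\}$. For an edge $AB$ of $KG(n,k)$, we write
$Z(AB)$ for the $d$-element set $[n]\setminus(A\cup B)$. A \emph{gap} of
a stable set is an edge of $C_n$ disjoint from it. A stable $k$-set has
exactly $n-2k$ gaps. If it remains stable when an element $x$ is added,
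then $\{x,x+1\}$ is a gap; so there are at most $n-2k$ such elements.

We recall the definition of $XG(n,k)$ from~\cite{KS22}. Its vertices are
the stable $k$-sets. To \emph{switch} a disjoint pair $A,B$ at an
interval is to exchange the roles of $A$ and $B$ within the interval.
Disjoint stable sets $A,B$ are adjacent in $XG(n,k)$ if, for some
$t\geq 0$, there are
\[
  1\leq c_1<\dots<c_t\leq k-1,\qquad k+1\leq b_t<\dots<b_1\leq n
\]
such that the intervals $I_i=[b_i,c_i]$ satisfy the following:
\begin{itemize}
\item $|I_i\cap A|=|I_i\cap B|=c_i$ and $b_i,c_i\notin A\cup B$ for each $i$;
\item after switching at $I_1,\dots,I_t$, the two sets alternate around $C_n$.
\end{itemize}

For a graph $H$, let $\Hom(K_2,H)$ be the set of pairs
$(\mathcal A,\mathcal B)$ of nonempty vertex sets such that every vertex
of $\mathcal A$ is adjacent to every vertex of $\mathcal B$, ordered by
inclusion in both coordinates. We identify this poset with its order
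complex. Exchanging the coordinates is a free involution on it.

\begin{theorem}[Kaiser and Stehl\'ik~\cite{KS22}]\label{thm:xg}
  The graph $XG(n,k)$ has chromatic number $d+2$. Moreover, if $d\geq1$,
  there is no continuous equivariant map from $\Hom(K_2,XG(n,k))$ to the
  sphere $S^{d-1}$ with the antipodal involution.
\end{theorem}

The second assertion is implicit in~\cite[Section~4]{KS22}. There it is
shown that a graph $H$ obtained from $K_2$ by $d$ generalised Mycielski
constructions has a homomorphism to $XG(n,k)$. By a theorem of Stiebitz
(see~\cite{GJS04}), the neighbourhood complex of $H$ is homotopy
equivalent to $S^d$, and hence so is $\Hom(K_2,H)$~\cite{BK06}. Thus
there are equivariant maps $S^d\to\Hom(K_2,H)\to\Hom(K_2,XG(n,k))$, and
the Borsuk--Ulam theorem applies.

For fixed $d\geq 2$, the maximum degree of $SG(n,k)$ grows with $k$.
This does not happen in $XG(n,k)$.

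\begin{lemma}\label{lem:degree}
  The maximum degree of $XG(n,k)$ is at most $16^d$.
\end{lemma}
\begin{proof}
  Fix a vertex $A$, and let $R$ be the union of its gaps, so that
  $|R|\leq 2d$. Let $B$ be a neighbour of $A$, with intervals $I_i$ as in
  the definition.

  We first show that each $I_i$ has an endpoint in $R$. If not, then
  $b_i+1$ and $c_i-1$ belong to $A$. Both lie in $I_j$ for $j\geq i$.
  Neither lies in $I_j$ for $j<i$, because such an interval is contained
  in $[b_i+1,c_i-1]$ and has its endpoints outside $A$. Hence the two
  elements end up in the same set after the switching. But they are the
  first and the last of the $2c_i$ elements of $A\cup B$ in $I_i$, which
  contradicts alternation.

  Now let $z\in Z(AB)\setminus R$. Then $z-1$ and $z+1$ belong to $A$, and
  they are consecutive in $A\cup B$, so some $I_i$ contains exactly one
  of them. It follows that $z$ is an endpoint of $I_i$, and the other
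  endpoint $y$ lies in $R$. We claim that $z$ is determined by $A$ and
  $y$. If $y<k$, then $y=c_i$, and $z+1$ is the $y$th element of $A$
  encountered when going backwards from $y$. If $y>k$, then $z=c_i$ is a
  zero of the function $x\mapsto|[y,x]\cap A|-x$ on $[k-1]$. This function
  is non-increasing, and it drops from $x-1$ to $x$ whenever $x\notin A$.
  So it has at most one zero outside $A$.

  Consequently, $Z(AB)$ is contained in a set of size at most $4d$ that
  depends only on $A$. As $A$ and $Z(AB)$ determine $B$, the lemma follows.
\end{proof}

The next lemma is our version of the sparsification used
in~\cite{BS76,MW23}. Two vertex sets are \emph{completely joined} if every
vertex of one is adjacent to every vertex of the other.

\begin{lemma}\label{lem:sparse}
  Let $\ell$ and $\Delta$ be positive integers. Let $\mathcal U$ be a
  family of $M$-element vertex sets of a graph $\Gamma$, with each vertex
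  in at most $\Delta$ members, and let $F$ be a forest in $\Gamma$ of
  maximum degree at most $D_0$. Put $D=D_0+48\ell^3\Delta$ and suppose that
  $M\geq 4\ell D^g$. Then $\Gamma$ has a spanning subgraph $G\supseteq F$, of
  girth greater than $g$ and maximum degree at most $D$, with the
  following property. Whenever $X,Y\subseteq U\in\mathcal U$ have size at
  least $M/\ell$ and are completely joined in $\Gamma$, some edge of $G$
  joins $X$ to $Y$.
\end{lemma}
\begin{proof}
  Starting from $F$, we add edges in one round for each $U\in\mathcal U$.
  The round consists of $12\ell^2M$ steps. Call a vertex \emph{full} once
  it has received $48\ell^3$ edges in the current round. In each step, we
  pick $(x,y)\in U\times U$ uniformly at random. We add $xy$ if it is an
  edge of $\Gamma$, neither $x$ nor $y$ is full, and their current
  distance is at least $g$. The conditions on girth and degree then hold
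  at all times.

  Fix $X,Y\subseteq U$ as in the statement. At any step, at most
  $M/(2\ell)$ vertices are full, and at most $D^g\leq M/(4\ell)$ vertices
  are at distance less than $g$ from a given vertex. Whatever happened
  earlier, the step therefore adds an edge between $X$ and $Y$ with
  probability at least $\frac1{2\ell}\cdot\frac1{4\ell}$. The probability
  that no step does so is at most $e^{-3M/2}<4^{-M}$. There are at most
  $4^M$ pairs $X,Y$, so some outcome of the round serves them all. We fix
  such an outcome and go on to the next round.
\end{proof}

\section{Proof of Theorem~\ref{thm:kneser}}

The case $d=1$ is trivial, so fix $d\geq 2$ and $g\geq 3$. In this
section, \emph{bounded} means bounded by a function of $d$ and $g$ alone.

Let $H=XG(n,k)$. A \emph{type} is a pair $(A,z)$ such that $z\in Z(AB)$
for some edge $AB$ of $H$. Types $(A,z)$ and $(B,z')$ are \emph{adjacent}
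if $AB$ is an edge of $H$ and $z,z'$ are distinct elements of $Z(AB)$.
In that case, the $(k+1)$-sets $A\cup\{z\}$ and $B\cup\{z'\}$ are disjoint.

The proof consists of three lemmas. The first shows that every proper
$d$-colouring of the types is rigid at some edge of $H$. It is an analogue
of Chen's alternative Kneser colouring theorem~\cite{C11}. The second
uses it to build an abstract graph of large girth that is not
$d$-colourable, and the third maps this graph to $KG(n,k)$.

\begin{lemma}\label{lem:rigid}
  Let $\varphi$ assign a colour in $[d]$ to each type, so that adjacent
  types get different colours. Then $H$ has an edge $AB$ such that
  $z\mapsto\varphi(A,z)$ and $z\mapsto\varphi(B,z)$ are one and the same
  bijection from $Z(AB)$ to $[d]$.
\end{lemma}
\begin{proof}
  For an edge $AB$, put $\Phi(A,B)=\{\varphi(A,z):z\in Z(AB)\}$. For
  $z,z'\in Z(AB)$, the equality $\varphi(A,z)=\varphi(B,z')$ forces $z=z'$.
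  So if $\Phi(A,B)=\Phi(B,A)$, the two maps coincide and are injective, and
  we are done. Suppose then that $\Phi(A,B)\neq\Phi(B,A)$ for every edge.

  To each nonempty chain $\sigma$ in $\Hom(K_2,H)$ we assign two sets of
  colours. If $\sigma$ consists of a single element $(\{A\},\{B\})$, we
  call it \emph{special} and put
  \[
    L^+(\sigma)=\Phi(A,B)\setminus\Phi(B,A),\qquad
    L^-(\sigma)=\Phi(B,A)\setminus\Phi(A,B).
  \]
  Otherwise, let $(\mathcal A,\mathcal B)$ be the least element of $\sigma$
  and $(\mathcal A',\mathcal B')$ the greatest, and put
  \begin{align*}
    L^+(\sigma)&=\{\varphi(A,z): A\in\mathcal A,\ A'\in\mathcal A',\ z\in A'\setminus A\},\\
    L^-(\sigma)&=\{\varphi(B,z): B\in\mathcal B,\ B'\in\mathcal B',\ z\in B'\setminus B\}.
  \end{align*}
  The pairs used here are types: for instance, $z\in A'\setminus A$ lies in
  $Z(AB)$ for every $B\in\mathcal B'$. In both cases,
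  $L^+(\sigma)\cup L^-(\sigma)$ is nonempty.

  We claim that $L^+(\sigma)\cap L^-(\tau)=\emptyset$ whenever
  $\sigma\subseteq\tau$.

  \begin{xcase}{1}{$\sigma$ is not special}
    Then neither is $\tau$. Consider $\varphi(A,z)\in L^+(\sigma)$ and
    $\varphi(B,z')\in L^-(\tau)$, where $z\in A'\setminus A$ and
    $z'\in B'\setminus B$ as in the definition. The sets $A,A'$ lie on one
    side of the greatest element of $\tau$, and $B,B'$ on the other. Hence
    $AB$ is an edge of $H$, and $z,z'$ are distinct elements of $Z(AB)$.
    The two types are adjacent, so their colours differ.
  \end{xcase}
  \begin{xcase}{2}{$\sigma$ consists of the single element $(\{A\},\{B\})$}
    This is then the least element of $\tau$. Therefore
    $L^-(\tau)\subseteq\Phi(B,A)$, a set disjoint from $L^+(\sigma)$.
  \end{xcase}

  By symmetry, also $L^-(\sigma)\cap L^+(\tau)=\emptyset$. Let $i$ be the
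  largest colour in $L^+(\sigma)\cup L^-(\sigma)$, and label $\sigma$ by $+i$
  or $-i$ according to which of the two disjoint sets contains $i$. The
  involution reverses the signs, and nested chains never have opposite
  labels. Thus the labels define an equivariant simplicial map from the
  barycentric subdivision of $\Hom(K_2,H)$ to the boundary of the
  $d$-dimensional cross-polytope. This contradicts Theorem~\ref{thm:xg}.
\end{proof}

In the next lemma, deep trees are used to impose colouring constraints
without creating short cycles; compare the augmented trees
of~\cite{AKRWZ16}.

\begin{lemma}\label{lem:abstract}
  There is a graph $G$ with bounded maximum degree, girth greater than $g$
  and $\chi(G)\geq d+1$ that has the following structure:
  \begin{itemize}
  \item for each vertex $A$ of $H$, it has one vertex $r_A$, called a
    \emph{root};
  \item each other vertex has a type, and the number of vertices of each
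    type is bounded;
  \item each edge joins two vertices of adjacent types, or joins a root
    $r_A$ to a vertex of type $(B,z)$ with $AB\in E(H)$ and $z\in Z(AB)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Fix an odd integer $h>g$. Let $s$ be a large integer, to be chosen below.

  Give each edge of $H$ an orientation. For an edge oriented from $A$ to
  $B$, we build a tree $T_{AB}$ with root $r_A$, whose levels $1,\dots,h$
  consist of new vertices. The root has $s$ children of type $(B,z)$ for
  each $z\in Z(AB)$. A vertex of type $(B,z)$ at a level less than $h$ has
  $s$ children of type $(A,z')$ for each $z'\in Z(AB)\setminus\{z\}$, and
  the same holds with $A$ and $B$ exchanged. Since $h$ is odd, the last
  level splits into sets $L_{AB}(z)$ of type $(B,z)$, where $z\in Z(AB)$.
  By symmetry, each has size $m=s^h(d-1)^{h-1}$. The union $F$ of the trees
  is a forest. By Lemma~\ref{lem:degree}, its maximum degree is at most
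  $D_0=16^dds$.

  For each type $(A,z)$, add a set $Q(A,z)$ of $m$ new vertices of this
  type. Obtain $\Gamma$ by joining all pairs of vertices whose types are
  adjacent. Let $\mathcal U$ consist of the sets
  \[
    Q(A,z')\cup Q(B,z)\qquad\text{and}\qquad Q(A,z')\cup L_{AB}(z)
  \]
  for all oriented edges $AB$ and all distinct $z,z'\in Z(AB)$. They have
  size $M=2m$, and no vertex lies in more than $\Delta=2d\cdot16^d$ of them.
  Put $\ell=2d^{h+1}$. The number $D$ in Lemma~\ref{lem:sparse} grows
  linearly with $s$, while $M\geq s^h$. Hence $M\geq 4\ell D^g$ for some
  bounded $s$. Let $G$ be the graph given by that lemma. A type $(A,z)$
  occurs only in $Q(A,z)$ and in the trees of the at most $16^d$ edges
  incident with $A$. So it remains only to bound $\chi(G)$.

  Suppose that $G$ has a proper $d$-colouring. Let $\varphi(A,z)$ be a most
  frequent colour in $Q(A,z)$. It occurs there at least $m/d\geq M/\ell$
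  times, so by the choice of $G$, adjacent types have different values of
  $\varphi$. Take the edge given by Lemma~\ref{lem:rigid}, say oriented from
  $A$ to $B$. Rename the colours so that $\varphi(A,z)=\varphi(B,z)=z$ for
  all $z\in Z(AB)$. Call a vertex of $T_{AB}$ of type $(A,z)$ or $(B,z)$
  \emph{wrong} if its colour is not $z$.

  Let $z'\neq z$. As $z'$ is a most frequent colour in $Q(A,z')$, fewer than
  $M/\ell=m/d^{h+1}$ vertices of $L_{AB}(z)$ have colour $z'$. The
  proportion of wrong vertices at level $h$ is thus less than $d^{-h}$.

  On the other hand, the root has some colour $z$, and then all its
  children of type $(B,z)$ are wrong. Similarly, if a wrong vertex has colour
  $z'$ and is not a leaf, then its $s$ children whose type has second
  coordinate $z'$ are wrong. In either case, at least a $1/d$ fraction of
  the children are wrong. All vertices at a given level have the same
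  number of children, so the proportion of wrong vertices at level $h$ is
  at least $d^{-h}$. This is a contradiction.
\end{proof}

For a homomorphism $\psi$ defined on $G$, let $\psi(G)$ be the graph formed
by the images of the vertices and edges of $G$. We have
$\chi(\psi(G))\geq\chi(G)$, so the following lemma completes the proof of
Theorem~\ref{thm:kneser}. Note that $\psi$ need not be injective.

\begin{lemma}\label{lem:embed}
  Let $G$ be as in Lemma~\ref{lem:abstract}. If $k$ is sufficiently large,
  there is a homomorphism $\psi:G\to KG(n,k)$ such that $\psi(G)$ has girth
  greater than $g$.
\end{lemma}
\begin{proof}
  Put $\psi(r_A)=A$. Independently for each vertex $u$ of type $(A,z)$,
  choose $a\in A$ uniformly at random and put
  $\psi(u)=(A\setminus\{a\})\cup\{z\}$. By the description of the edges of
  $G$, the map $\psi$ is always a homomorphism.

  A given $k$-set $V$ can arise from at most $k(d+2)$ types $(A,z)$. Indeed,
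  $z$ belongs to $V$, and $A$ is a stable extension of the stable
  $(k-1)$-set $V\setminus\{z\}$, which has $d+2$ gaps. A vertex of such a
  type is mapped to $V$ with probability $1/k$. It follows that
  $\sum_u\Pr(\psi(u)=V)\leq K$ for a bounded $K\geq 1$. For distinct
  vertices $u,v$, let $p(u,v)=\Pr(\psi(u)=\psi(v))$. By independence,
  \begin{equation}\label{eq:p}
    p(u,v)\leq\frac1k\qquad\text{and}\qquad\sum_{v\neq u}p(u,v)\leq K.
  \end{equation}
  Increasing $K$, we may also assume that every ball of radius $g$ in $G$
  has at most $K$ vertices.

  Consider any sequence $u_1,v_1,\dots,u_i,v_i$ of distinct vertices, where
  $1\leq i\leq g$ and each $v_j$ is within distance $g$ of $u_j$. Declare it a
  \emph{bad event} that $\psi(v_j)=\psi(u_{j+1})$ for all $j$, with indices
  modulo $i$. Its probability is $\prod_jp(v_j,u_{j+1})$.

  Suppose that $\psi(G)$ has a cycle of length at most $g$, and choose a
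  preimage of each of its edges. These preimages do not form a cycle of
  $G$. They therefore split into maximal paths, each ending in a vertex
  with the same image as the first vertex of the next. The ends of the
  paths are all distinct, so a bad event occurs. It thus suffices to avoid
  all bad events.

  After rotating or reversing the sequence, any bad event involving a
  given vertex $w$ can be written with $u_1=w$. Sum successively over
  $v_1,u_2,\dots,v_i$, bounding the factor $p(v_i,u_1)$ by $1/k$.
  By~\eqref{eq:p}, the probabilities of these events add up to at most
  $gK^{2g}/k$. A bad event involves at most $2g$ vertices. So for large $k$,
  the probabilities of the bad events sharing a vertex with it, itself
  included, add up to at most $1/8$. It is mutually independent of the
  remaining bad events. Under these conditions, the asymmetric local lemma
  (see~\cite{MR02}) shows that with positive probability no bad event
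  occurs.
\end{proof}

\section{Proof of Theorem~\ref{thm:schrijver}}

The lower bound is the case $j=1$ of Lemma~\ref{lem:lower} below, and the
upper bound is Lemma~\ref{lem:upper}. We write $\binom Sk$ for the family
of all $k$-subsets of $S$.

\begin{lemma}\label{lem:lower}
  If $g\geq 3$, $1\leq j\leq d/2$ and $\binom{k+j}{j}\geq 2^{12gd}$, then
  \[
    \chi_g(SG(n,k))\geq d-2j+2.
  \]
\end{lemma}
\begin{proof}
  For each edge $ST$ of $XG(n,k+j)$, the families $\binom Sk$ and $\binom Tk$
  are completely joined in $SG(n,k)$. Let $\mathcal U$ consist of the unions
  $\binom Sk\cup\binom Tk$, which have size $M=2\binom{k+j}{j}$. A stable
  $k$-set has at most $2^d$ stable supersets. By Lemma~\ref{lem:degree}, it
  lies in at most $\Delta=32^d$ members of $\mathcal U$.

  Take $\ell=2d$ and $D_0=0$. As $d\geq 2$, we have
  $D=384d^3\cdot32^d\leq 2^{11d}$, and hence $4\ell D^g\leq 2^{12gd}\leq M$. Let
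  $G$ be the subgraph given by Lemma~\ref{lem:sparse}, and suppose that it is
  properly coloured with $d-2j+1$ colours. Assign to each stable
  $(k+j)$-set $S$ a most frequent colour in $\binom Sk$. That colour occurs at
  least $M/\ell$ times in $\binom Sk$, so we obtain a proper colouring of
  $XG(n,k+j)$. This contradicts Theorem~\ref{thm:xg}.
\end{proof}

The colouring in the next proof is based on the imbalance of a set on
long intervals. It resembles the wide colourings of Schrijver graphs found
by Simonyi and Tardos~\cite{ST06}.

\begin{lemma}\label{lem:upper}
  If $d\geq 3$ and $n\geq 9d^3$, then every subgraph of $SG(n,k)$ of girth
  greater than $8d$ is $d$-colourable.
\end{lemma}
\begin{proof}
  Let $G$ be a minimal counterexample, so that its minimum degree is at
  least $d$. Call a vertex \emph{singular} if two of its gaps share an
  element. We first show that every vertex of $G$ is within distance $4d$ of
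  a singular one.

  Let $AB$ be an edge with $A$ not singular. Then $C_n-A$ consists of $k$
  paths, of which $d$ are the gaps of $A$ and the others are single
  elements. The stable set $B$ has exactly one element in each path. From a
  gap $\{i,i+1\}$ of $A$ it omits either $i$ or $i+1$, and accordingly
  $\{i-1,i\}$ or $\{i+1,i+2\}$ is a gap of $B$. The $d$ gaps obtained in this
  way are distinct. Thus the gaps of $B$ arise by moving each gap of $A$ one
  step forwards or backwards. Note also that a vertex is determined by its
  gaps, since each other edge of $C_n$ has exactly one end in it.

  Suppose that there is no singular vertex within distance $4d$ of $A$.
  Along a walk of length $4d$ from $A$, each gap has at most $4d+1$ possible
  total displacements. So these walks have at most $(4d+1)^d$ different ends.
  By the assumptions on degree and girth, they have at least $(d-1)^{4d}$.
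  This is impossible, as $(d-1)^4>4d+1$ for $d\geq 3$.

  We now colour $G$. Partition $[n]$ into intervals $J_1,\dots,J_{d-1}$, each
  of size at least $\lfloor n/(d-1)\rfloor\geq 9d^2$. For $A\subseteq[n]$, let
  $e_A(i)$ be $1$ if $i\in A$ and $-1$ otherwise, and put
  \[
    f_t(A)=\sum_{i\in J_t}(-1)^ie_A(i)\quad(1\leq t<d),\qquad
    f_d(A)=-\sum_{i\in[n]}(-1)^ie_A(i).
  \]
  For an edge $AB$, the function $e_A+e_B$ equals $-2$ on $Z(AB)$ and vanishes
  elsewhere. Hence
  \begin{equation}\label{eq:odd}
    |f_t(A)+f_t(B)|\leq 2d\qquad\text{for all }t\in[d].
  \end{equation}

  Let $A'$ be singular. Adding the common element of two gaps to $A'$ gives a
  stable set $S$ with only $d-2$ gaps. Some $J_t$ contains none of them, and
  $(-1)^ie_S(i)$ is constant on this interval. Therefore
  $|f_t(A')|\geq 9d^2-2$. Applying~\eqref{eq:odd} along a path of length at
  most $4d$, we find for each vertex $A$ of $G$ an index $t$ with
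  \[
    |f_t(A)|\geq d^2-2>d(d-1).
  \]
  Since $f_1(A)+\dots+f_d(A)=0$, one of these $d$ numbers exceeds $d$. Colour
  $A$ by an index $t$ with $f_t(A)>d$. By~\eqref{eq:odd}, the colouring is
  proper, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}

For part (i), we may assume that $\varepsilon\leq 1/2$ and $d\geq 2$. Put
$\delta=\varepsilon/2$ and $q=\lceil e/\delta\rceil$, and let $C$ be the larger
of $2^{12g/\delta}$ and $9(4q)^{8g}$.

\begin{xcase}{1}{$d\leq k/C$}
  Let $j=\lceil\delta d\rceil$, so that $1\leq j\leq d/2$. We have
  \[
    \binom{k+j}{j}\geq(k/j)^j\geq C^{\delta d}\geq 2^{12gd},
  \]
  and Lemma~\ref{lem:lower} gives
  $\chi_g(SG(n,k))\geq d-2j+2\geq(1-\varepsilon)d$.
\end{xcase}

\begin{xcase}{2}{$n\geq Ck$}
  Put $\rho=n/k$ and $m=\lceil\delta n\rceil$, so that $k\leq m\leq n/2$. We
  apply Lemma~\ref{lem:sparse} to $SG(n,k)$, with its whole vertex set as the
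  only member of $\mathcal U$, and with $\Delta=1$, $D_0=0$ and $\ell=nq^k$. Since
  $4\ell\leq\rho(4q)^k$ and $k\geq 8g$, the hypothesis holds:
  \[
    4\ell D^g\leq(4\ell)^{4g}\leq\bigl(\rho^{1/2}(4q)^{4g}\bigr)^k
    \leq(\rho/3)^k\leq\binom{\lfloor n/2\rfloor}{k}\leq M.
  \]
  Take an optimal colouring of the resulting graph $G$. It uses at most $n$
  colours, and $M\leq(en/k)^k\leq q^k\binom mk$. So for each stable $m$-set $S$, a
  most frequent colour in $\binom Sk$ occurs there at least $M/\ell$ times. These
  colours form a proper colouring of $SG(n,m)$. By Schrijver's theorem,
  $\chi(G)\geq n-2m+2\geq(1-\varepsilon)n$.
\end{xcase}

For part (ii), let $C$ be the constant for $\varepsilon=1/2$. In the range of
part (i), we have $\chi_g(SG(n,k))\geq\max\{2,d/2\}\geq(d+2)/3$. Outside this
range, $SG(n,k)$ contains $SG(2k+d',k)$ with $d'=\lfloor k/C\rfloor$. Hence
\[
  \chi_g(SG(n,k))\geq\frac{d'+2}{3}\geq\frac{k}{3C}\geq\frac{n}{3C^2}
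  \geq\frac{d+2}{3C^2},
\]
and we can take $c=1/(3C^2)$.\qed

\end{document}
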